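\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Semistable reduction for overconvergent $F$-isocrystals:
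Reduction to minimal valuations by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kedlaya proved that semistable reduction for overconvergent $F$-isocrystals
follows from its local form at valuations of height 1 and residual
transcendence degree 0. We give a simpler proof, by one induction on the
height. In place of the isocrystal induced on a boundary stratum, we use the
ordinary restriction to a subvariety running close to that stratum. This
removes the need for the full faithfulness theorem for
overconvergent-to-convergent restriction.
\end{abstract}

\tableofcontents

\section{Introduction}

The semistable reduction theorem says that an overconvergent $F$-isocrystal
acquires a logarithmic extension with nilpotent residues after an alteration.
Kedlaya's original proof has two halves. The main theorem of
\cite{part2} (Theorem~4.3.4 there) reduces the problem to a local one at
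\emph{minimal} valuations, those of height 1 whose residue field is algebraic
over the base field. The local problem is then solved in \cite{part3, part4}.

This paper gives a simpler proof of the first half, including partial
compactifications and the bound on the dimension; see Theorem~\ref{T:main}.
Beyond the basic theory of isocrystals and unipotent connections, we use two
results, both also used in \cite{part2}: de Jong's theorem on alterations, and
the description of logarithmic extensions by unipotent monodromy from
\cite{part1}.

\subsection{Slices and semistable reduction}

The main difficulty comes from valuations of height greater than 1, and is
visible on a surface with coordinates $t,u$ and boundary $tu=0$. Suppose that
$v(t) > Nv(u) > 0$ for all $N \geq 1$, and that the isocrystal $\calE$ already
extends across $t=0$ where $u \neq 0$. After the substitution $t = u^N t'$,
the valuation is still centered on the surface, and only the divisor $u=0$
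remains to be treated.

In \cite{part2}, one restricts the logarithmic extension to the stratum $t=0$
and applies semistable reduction in lower dimension to the result. To return
from the stratum to the surface, one uses the full faithfulness theorem of
\cite{full}, extended to partial compactifications by means of \cite{tsuzuki}.
The general case is brought into this form by repeated pushforward along
finite \'etale maps to affine spaces \cite{etale}. A second reduction deals
with transcendental residue fields. Du's recent treatment of a more general
class of modules \cite[\S 5]{du} also has these two stages, and also passes
through an isocrystal on the stratum.

We use instead the \emph{slice} $t = u^N$, on which $\calE$ is already defined.
Monodromy along $u=0$ is measured on the arc $t = cu^N$ with $c$
transcendental. We show that for a suitable $N$, unipotence along such an arc
does not depend on the nonzero constant $c$, and that the same $N$ works after
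every covering of the $u$-line. We may therefore take $c=1$: a covering which
works for the slice works for the surface. In general, the $u$-line is replaced
by a model of the residue field of the height 1 coarsening of $v$. Over the
algebraic closure of that field the coarsening is minimal, so a single step
handles both height and residual transcendence.

Several ingredients are taken from earlier work. The compactness argument, the
passage to a generic fibre, the substitution $t = u^N t'$, and the use of
Frobenius to produce a chain of overlapping annuli all come from
\cite[Proposition~3.3.4, Lemmas~4.2.2 and~4.3.1]{part2}, although we quote no
result of that paper. Proposition~\ref{P:spread} is a case of the generization
results \cite[Propositions~3.4.3 and~3.5.3]{part1}, the second of which was
corrected by Shiho \cite[Proposition~2.7]{shiho-log}. We prove this case
directly, by the method of \cite[\S 5.3]{finite} and \cite[\S 3]{part1}, so
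that the analysis behind the slice argument appears here in full.

Kedlaya has also given a second, unconditional proof of semistable reduction
\cite[\S 3.1]{families}. It rests on the $p$-adic local monodromy theorem over
arbitrary nonarchimedean fields and without Frobenius structure, and on the
theory of $p$-adic exponents. The reduction proved here uses neither a local
monodromy theorem nor exponents.

\subsection{Structure of the paper}

Section~\ref{sec:review} states the problem and the results that we quote.

Section~\ref{sec:slice} contains the analysis, leading to the independence of
$c$ described above.

Section~\ref{sec:reduction} carries out the induction on height and deduces
the main theorem.

\section{Review of logarithmic extensions}
\label{sec:review}

This section fixes terminology and collects the facts needed later.

\setcounter{theorem}{0}
\begin{convention} \label{C:fields}
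Let $k$ be a field of characteristic $p>0$ and $q$ a power of $p$. The
coefficient field $K$ is complete and discretely valued of characteristic 0,
with residue field $k$, uniformizer $\pi$, and a continuous lift $\sigma_K$ of
the $q$-power Frobenius. We normalize $|p| = 1/p$, and take all radii to be
rational powers of $p$.

The terms of the direct system
$K \stackrel{\sigma_K}{\to} K \stackrel{\sigma_K}{\to} \cdots$
serve as coefficient fields for the fields $k^{1/q^j}$. Let $K_\infty$ be the
completed limit. For a perfect field $\kappa \supseteq k$, we use the
coefficient field
$K_\kappa = K_\infty \otimes_{W(k^{\perf})} W(\kappa)$,
with its natural Frobenius lift.
\end{convention}

\begin{convention}
Varieties are reduced and separated. A \emph{pair} $(Y,D)$ is an irreducible
variety $Y$ with a proper closed subset $D$ whose complement is smooth. It is a
\emph{smooth pair} if $Y$ is smooth and $D$ is a strict normal crossings
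divisor over the base field. An $F$-isocrystal \emph{on $(Y,D)$} is one on
$Y \setminus D$, overconvergent along $D$; we do not assume $Y$ proper.

A \emph{morphism of pairs} $f: (Y',D') \to (Y,D)$ is a morphism with
$f^{-1}(D) \subseteq D'$. It may lie over one of the field extensions in
Convention~\ref{C:fields}, or over a power of Frobenius. Isocrystals pull back
along such morphisms, and we usually denote a pullback of $\calE$ again by
$\calE$.
\end{convention}

\subsection{The global and local problems}

\begin{defn}
An $F$-isocrystal on a smooth pair $(Y,D)$ is \emph{log-extendable} if its
underlying overconvergent isocrystal is the restriction of a convergent
log-isocrystal on $(Y,D)$ with nilpotent residues \cite[\S 6]{part1}. This
property is preserved by morphisms of smooth pairs: log-isocrystals pull back,
and the new residues are integer combinations of commuting nilpotent operators.
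\end{defn}

\begin{defn}
A \emph{quasiresolution} of $(\Xbar,Z)$ is an alteration $f: X_1 \to \Xbar$,
generically \'etale if $k$ is perfect, with an open immersion of $X_1$ into a
projective variety $\overline{X_1}$ such that
$(\overline{X_1}, f^{-1}(Z) \cup (\overline{X_1} \setminus X_1))$ is a smooth
pair.
\end{defn}

\begin{theorem}[{de Jong \cite[Theorem~4.1]{dejong}}] \label{T:dejong}
Over a perfect field, any irreducible variety with a proper closed subset has a
quasiresolution.
\end{theorem}

\begin{defn}
An $F$-isocrystal $\calE$ on a pair $(\Xbar,Z)$ \emph{admits semistable
reduction} if it is log-extendable on $(X_1,f^{-1}(Z))$ for some
quasiresolution. If $k$ is imperfect, we allow $k$ first to be replaced by some
$k^{1/q^j}$, since otherwise there may be no quasiresolution at all
(Remark~\ref{R:imperfect}).

Valuations are trivial on the base field; $\gotho_v$ and $\gothm_v$ denote the
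ring and maximal ideal of $v$. A valuation $v$ is \emph{centered} on a variety
if $\gotho_v$ contains the coordinate ring of a nonempty affine open subset.
For $v$ on $k(\Xbar)$ centered on $\Xbar$, we say that $\calE$ \emph{admits
local semistable reduction at $v$} if, for some quasiresolution, it is
log-extendable on an open subset of $X_1$ on which some extension of $v$ is
centered.
\end{defn}

Here is the hypothesis of the main theorem, for a fixed integer $n$.

\begin{hypothesis} \label{H:minimal}
Over every algebraically closed field of characteristic $p$, every
$F$-isocrystal on a pair $(\Xbar,Z)$ of dimension at most $n$ admits local
semistable reduction at every minimal valuation centered on $\Xbar$.
\end{hypothesis}

\subsection{Unipotent connections}

\begin{defn}
A \emph{$\nabla$-module} on a smooth rigid space is a coherent sheaf with an
integrable connection; it is automatically locally free. For $L$ a complete
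extension of $K$ and $I$ an interval, let $A^m_L(I)$ be the space
$\{|t_1|, \dots, |t_m| \in I\}$, and put
$\theta_i = t_i \, \partial/\partial t_i$. A $\nabla$-module on
$T \times A^m_L(I)$ is \emph{unipotent relative to $T$} if it is a successive
extension of $\nabla$-modules pulled back from $T$. When $T$ is a point, we
just say \emph{unipotent}.
\end{defn}

\begin{remark} \label{R:unipotent}
Let $I \subseteq (0,1)$ be open. We use the following standard facts about
$\nabla$-modules on $A^m_L(I)$; for (a) and (b) see
\cite[\S\S 3.2--3.3]{part1}.
\begin{enumerate}
\item[(a)] A module is unipotent if and only if it has a basis on which the
$\theta_i$ act by commuting nilpotent matrices over $L$.
\item[(b)] Unipotence passes to subquotients and extensions.
\item[(c)] For $m=1$, unipotence can be checked on a covering of $I$ by open
intervals.
\end{enumerate}
For (c), note that the $L$-span of a basis as in (a) consists of all sections
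killed by a power of $\theta_1$. These spaces therefore agree on overlaps, and
they glue along the interval.
\end{remark}

\subsection{Monodromy along arcs}

\begin{defn}
Let $(Y,D)$ be a pair with $Y$ smooth and $D$ a divisor, and let $\calE$ be an
$F$-isocrystal on it. An \emph{arc} is a $k$-morphism
$\gamma: \Spec \kappa[[s]] \to Y$, with $\kappa$ a perfect field, which sends
the generic point outside $D$.

Shrink $Y$ around the arc so that $Y$ is affine and $D = V(h)$. Choose a smooth
formal lift $\calY$ of $Y$ and a lift of $h$. Then $\calE$ is realized by a
$\nabla$-module on $\{|h| \geq \lambda\} \subseteq \calY_K$ for some
$\lambda<1$. Lift $\gamma$ to a map
$\calO(\calY) \to \gotho_{K_\kappa}[[s]]$. If $h$ has order $e$ along
$\gamma$, its image has absolute value $|s|^e$ for $|s|$ close to 1. So the
realization pulls back to $A^1_{K_\kappa}(\rho,1)$ for $\rho$ close to 1. We
say that $\calE$ is \emph{unipotent along $\gamma$} if this pullback is
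unipotent for some $\rho$. By the Taylor isomorphisms defining an
overconvergent isocrystal \cite[\S 2]{part1}, this is independent of the lifts,
and $f^* \calE$ is unipotent along $\gamma$ if and only if $\calE$ is unipotent
along $f \circ \gamma$.
\end{defn}

\begin{defn}
Let $(Y,D)$ be a smooth pair and $H$ a component of $D$. Choose \'etale
coordinates $s, x_2, \dots, x_d$ near the generic point of $H$ with $H = V(s)$,
and embed $k(H)$ in a perfect field $\kappa$. There is a unique arc through the
resulting $\kappa$-point of $H$ which sends $s$ to $s$ and each $x_i$ to a
constant. We call it a \emph{normal arc} to $H$.
\end{defn}

Pulling back along a normal arc gives the usual $\nabla$-module on the annulus
over the generic point of $H$, with scalars extended to $K_\kappa$. The results
of \cite{part1} thus take the following form.

\begin{theorem}[Kedlaya] \label{T:criterion}
Let $\calE$ be an $F$-isocrystal on a smooth pair $(Y,D)$.
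\begin{enumerate}
\item[(a)] $\calE$ is log-extendable if and only if, for each component $H$ of
$D$, it is unipotent along one (equivalently, every) normal arc to $H$.
\item[(b)] Let $t_1, \dots, t_m$ be a regular system of parameters at
$y \in Y(k)$, with $D = V(t_1 \cdots t_m)$ near $y$. Use lifts of the $t_i$ to
identify the tube of $y$ with $A^m_K[0,1)$. If $\calE$ is log-extendable, then
its realization is unipotent on $A^m_K(\lambda,1)$ for $\lambda$ close to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is \cite[Theorem~6.4.5]{part1}, with monodromy tested at generic
points by \cite[Propositions~3.4.3, 4.4.1 and~4.4.4]{part1}; see also
\cite{shiho-log} and \cite[\S 1.5]{shiho-curves}. Part (b) is the unipotence of
convergent log-$\nabla$-modules with nilpotent residues on the open unit
polydisc \cite[Proposition~3.6.9 and \S\S 6.3--6.4]{part1}.
\end{proof}

\section{Comparison with a slice}
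\label{sec:slice}

We now study a family of polydiscs over a base $S$, assuming unipotence only on
the generic fibre.

\setcounter{theorem}{0}
\begin{convention}
In this section, $S = \Spec R$ is a smooth irreducible affine $k$-variety,
$g \in R$ is nonzero, and $\ell$ is an algebraic closure of $k(S)$. Fix a
smooth formal lift $\calS = \Spf \calR$ and a lift of $g$, also written $g$.
For $0 < \delta < 1$, put
$S_\delta = \{|g| \geq \delta\} \subseteq \calS_K$ and
$A_\delta = \calO(S_\delta)$.

Put $L = K_\ell$, and lift the inclusion $R \subseteq \ell$ to a map
$\xi: \calR \to \gotho_L$. This map is isometric for the $\pi$-adic norm
$|\cdot|$. Since $|\xi(g)| = 1$, it extends to $\xi: A_\delta \to L$.
\end{convention}

\subsection{Spreading out unipotence}

An element of $A_\delta$ is a sum $f = \sum_{j \geq 0} f_j g^{-j}$ with
$f_j \in \calR[1/p]$ and $|f_j| \delta^{-j} \to 0$. We use the Banach norm
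$\|f\|_\delta$ given by the infimum of $\max_j |f_j| \delta^{-j}$ over all such
expressions. The following is a form of the three circles inequality.

\begin{lemma} \label{L:circles}
The map $\xi: A_\lambda \to L$ is injective. For $f \in A_\lambda$,
$\lambda \leq \delta < 1$, and any integer $d \geq 0$,
\[
\|f\|_\delta \leq \delta^{-d} \max\{ |\xi(f)|, \ \lambda^d \|f\|_\lambda \}.
\]
\end{lemma}
\begin{proof}
Write $f = \sum f_j g^{-j}$ and put $\tau = \max_{j>d} |f_j| \lambda^{-j}$. The
terms with $j>d$ have $\delta$-norm at most $(\lambda/\delta)^d \tau$. The
other terms add up to $f' g^{-d}$, where $f' \in \calR[1/p]$ satisfies
$|f'| = |\xi(f')| \leq \max\{|\xi(f)|, \lambda^d \tau\}$. Hence
$\|f\|_\delta \leq \delta^{-d} \max\{|\xi(f)|, \lambda^d \tau\}$, which gives
the inequality. If $\xi(f) = 0$, take $\delta = \lambda$ and let
$d \to \infty$ to get $f=0$.
\end{proof}

\begin{prop} \label{P:spread}
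Let $I \subseteq (0,1)$ be an open interval, and let $M$ be a $\nabla$-module
on $S_\lambda \times A^m_K(I)$ such that $\xi^* M$ is unipotent on $A^m_L(I)$.
For any $[a,b] \subset I$, there exists $\delta \in [\lambda,1)$ such that $M$
is unipotent relative to $S_\delta$ on $S_\delta \times A^m_K[a,b]$.
\end{prop}
\begin{proof}
Let $r>0$ be the rank of $M$. It suffices to find, for some $\delta$, a nonzero
$\nabla$-submodule on $S_\delta \times A^m_K[a,b]$ which is pulled back from
$S_\delta$. Indeed, we can then do this for a slightly larger interval, and
apply induction on $r$ to the quotient.

Let $B_\delta$ and $M_\delta$ denote the sections of $\calO$ and $M$ on
$S_\delta \times A^m_K[a,b]$. Write $M_\lambda$ as a direct summand of a finite
free $B_\lambda$-module. This gives norms on $M_\delta$ and on the sections of
$\xi^* M$ over $A^m_L[a,b]$. Both assertions of Lemma~\ref{L:circles} hold for
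these modules, as we see by applying them to each Laurent coefficient of each
coordinate.

\medskip
\emph{A section killed by the $\theta_i$.}
Choose a basis of $\xi^* M$ on which the $\theta_i$ act by commuting nilpotent
matrices $\Lambda_i$ over $L$. Let $\mu$ be a monomial of maximal degree with
$\mu(\Lambda) \neq 0$, so that $\Lambda_i \mu(\Lambda) = 0$ for all $i$. Fix
$[a',b'] \subset I$ with $a'<a$ and $b<b'$. For a section $x$ of $M$ on
$S_\lambda \times A^m_K[a',b']$, write
$\xi(x) = \sum_{J \in \ZZ^m} x_J t^J$ with $x_J \in L^r$. Such sections
generate $\xi^* M$, so some coefficient of one of them is not killed by
$\mu(\Lambda)$. After multiplying by a monomial in the $t_i^{\pm 1}$, we obtain
$x$ with $\mu(\Lambda) x_0 \neq 0$. Put
\[
P_l(T) = \prod_{j=1}^l \left(1 - \frac{T^2}{j^2}\right)
= \binom{l+T}{l} \binom{l-T}{l}, \qquad
\Pi_l = \prod_{i=1}^m P_l(\theta_i), \qquad
y_l = \mu(\theta) \Pi_l^r x.
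\]
The $\theta_i$ are bounded on $M_\lambda$ and $|1/l!| \leq p^l$, so
$\|y_l\|_\lambda = O(C^l)$ for some $C \geq 1$.

On the term $x_J t^J$, the operator $\theta_i$ acts as $J_i + \Lambda_i$. Thus
$\mu(\theta) \Pi_l^r$ sends $x_0$ to $\mu(\Lambda) x_0$, and kills the terms
with $0 < \max_i |J_i| \leq l$. On all other terms its norm is bounded by a
fixed polynomial in $l$. To see this, note that for $\Lambda^r = 0$ and
$e \in \ZZ$, the matrix $\binom{e+\Lambda}{l}$ is an integer combination of the
identity and the matrices
\[
\binom{\Lambda}{i} = \frac{\Lambda}{i} \prod_{j=1}^{i-1}
\left( \frac{\Lambda}{j} - 1 \right) \qquad (1 \leq i \leq l).
\]
These have norm $O(l^r)$, because $\Lambda^r = 0$ and $|1/j| \leq l$ for
$j \leq l$. Since $\xi(x)$ converges on $A^m_L[a',b']$, its terms decay
geometrically in $\max_i |J_i|$ on $A^m_L[a,b]$. Therefore
\[
\|\xi(y_l) - \mu(\Lambda) x_0\| = O(\eta^l) \qquad
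\mbox{for some } \eta \in (0,1).
\]
Choose a positive integer $c$ with $\lambda^c C \leq \eta$, and then
$\delta \in [\lambda,1)$ with $\delta^c > \eta$. Lemma~\ref{L:circles} with
$d = cl$ gives $\|y_{l+1} - y_l\|_\delta = O((\eta/\delta^c)^l)$. So the $y_l$
converge to some $y \in M_\delta$ with $\xi(y) = \mu(\Lambda) x_0 \neq 0$. As
$\xi$ is injective, $\theta_i y = 0$ for all $i$.

\medskip
\emph{The submodule.}
Let $G \subseteq M_\delta$ be the common kernel of the $\theta_i$, a nonzero
$A_\delta$-module. We claim that
$G \otimes_{A_\delta} B_\delta \to M_\delta$ is injective. Suppose that
$\sum_{j=1}^e \beta_j z_j = 0$ with $\beta_j \in B_\delta$ and $z_j \in G$.
Since $P_l(\ZZ) \subseteq \ZZ$, the sequence $\Pi_l \beta$ converges to the
constant term of $\beta$ for every $\beta \in B_\delta$. Multiply the relation
by $t^{-J}$, apply $\Pi_l$, and let $l \to \infty$. We find that each Laurent
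coefficient of $(\beta_1, \dots, \beta_e)$ is an $A_\delta$-linear relation
among the $z_j$. Submodules of $B_\delta^e$ are closed, so
$(\beta_1, \dots, \beta_e)$ is a $B_\delta$-linear combination of such
relations. This proves the claim.

As $B_\delta$ is noetherian, finitely many elements of $G$ generate
$G \otimes B_\delta$; taking constant terms shows that they generate $G$. By
integrability, $G$ is stable under the derivations of $A_\delta$. Hence $G$ is
a $\nabla$-module on $S_\delta$, and its pullback is the required submodule.
\end{proof}

\subsection{Moving an arc}

The next statement is the main point of the proof. It is essential that $N$ does
not depend on the arc $z$, as this lets us choose a slice before altering the
base.

\begin{prop} \label{P:slice}
Let $Y$ be an irreducible affine variety with an \'etale map to
$S \times \AAA^m = \Spec R[t_1, \dots, t_m]$ which is an isomorphism over
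$S \times \{0\}$. Let $\calE$ be an $F$-isocrystal on
$(Y, V(g t_1 \cdots t_m))$. Suppose that $\calE$ is log-extendable on
$(Y_\ell, V(t_1 \cdots t_m))$, where $Y_\ell = Y \times_S \Spec \ell$.
\begin{enumerate}
\item[(a)] $\calE$ is log-extendable on $(Y[1/g], V(t_1 \cdots t_m))$.
\item[(b)] There is an integer $N \geq 1$ with the following property. Let
$z: \Spec \kappa[[s]] \to S$ be an arc along which $g$ has finite positive
order. For $c \in (\kappa^*)^m$, let $z_c$ be the unique arc of $Y$ lifting
$(z, c_1 g^N, \dots, c_m g^N)$. If $\calE$ is unipotent along $z_c$ for one
$c$, then it is so for all $c$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A component $H$ of $V(t_i)$ is smooth over $S$, so it is dominated by a
component $H'$ of $V(t_i) \subset Y_\ell$. Form a normal arc to $H'$ with the
coordinates $t_1, \dots, t_m$. It is constant on $S$, so its image in $Y$ is a
normal arc to $H$. Now apply Theorem~\ref{T:criterion}(a).

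(b) Lift $Y$ to a formal scheme $\calY$ \'etale over
$\calS \times \widehat{\AAA}^m$. Choose a Frobenius lift $\sigma$ on $\calS$,
and extend it to $\calY$ by $t_i \mapsto t_i^q$. The \'etale map identifies the
formal completions along $S \times \{0\}$, so the tube of $S \times \{0\}$ in
$\calY$ is $\calS_K \times A^m_K[0,1)$. For some $\lambda \in (|\pi|,1)$, the
isocrystal thus gives a $\nabla$-module $M$ on
$S_\lambda \times A^m_K(\lambda,1)$, with $\sigma^* M \cong M$ on
$S_{\lambda^{1/q}} \times A^m_K(\lambda^{1/q},1)$. The module $\xi^* M$
realizes $\calE$ on the tube of the origin of $Y_\ell$. After increasing
$\lambda$, it is unipotent by Theorem~\ref{T:criterion}(b).

Choose $\lambda < a < a^{1/q} < b < 1$, take $\delta$ from
Proposition~\ref{P:spread}, and choose $N$ with $\delta^N \leq a$. Put
\[
T_j = S_{\delta^{1/q^j}} \times A^m_K(a^{1/q^j}, b^{1/q^j}) \qquad (j \geq 0).
\]
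Since $\sigma(g) \equiv g^q \pmod{\pi}$ and $\delta > |\pi|$, the map $\sigma$
carries $T_{j+1}$ into $T_j$, compatibly with the first projections. Hence $M$
is unipotent relative to the first factor on every $T_j$.

Now let $g$ have order $e$ along $z$. Lift $z$ to
$\tilde{z}: \calR \to \gotho_{K_\kappa}[[s]]$, and lift $z_c$ by using
$\tilde{z}$ and $t_i \mapsto [c_i] \tilde{z}(g)^N$. For $|s|$ close to 1, we
have $|g| = |s|^e$ and $|t_i| = |s|^{eN}$ along this lift. So for $j$ large,
the lift carries the annulus
\[
W_j = \{ a^{1/q^j} < |s|^{eN} < b^{1/q^j} \}
\]
into $T_j$; here we use $\delta^N \leq a$. On $W_j$, the pullback of $M$ is
therefore a successive extension of modules pulled back along $\tilde{z}$, and
these modules do not depend on $c$. By Remark~\ref{R:unipotent}(b), unipotence
on $W_j$ does not depend on $c$. Consecutive $W_j$ overlap because
$a^{1/q} < b$. By Remark~\ref{R:unipotent}(c), unipotence along $z_c$ is thus
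equivalent to unipotence on $W_j$ for all large $j$, and (b) follows.
\end{proof}

\section{Reduction to minimal valuations}
\label{sec:reduction}

It remains to put an arbitrary valuation into the setting of
Proposition~\ref{P:slice}, and then to pass from valuations to a global
alteration.

\subsection{Clearing denominators}

We use the rescaling familiar from Eisenstein's theorem on algebraic power
series.

\begin{lemma} \label{L:rescale}
Let $k \subseteq \ell$ be algebraically closed fields, and let
$\gotho \supseteq k$ be a valuation ring of $\ell$. Let $U$ be a smooth
irreducible $\ell$-variety, and let $t = (t_1, \dots, t_m)$ be a regular system
of parameters at $y \in U(\ell)$. Let $f_1, \dots, f_r \in \calO_{U,y}$ satisfy
$f_i(y) \in \gotho$. Then there exist a smooth $k$-subalgebra
$R \subseteq \gotho$, a nonzero $c \in R$, and an \'etale $R[t/c]$-subalgebra
$C \subseteq \calO_{U,y}$ containing the $f_i$, such that $C/(t/c) = R$ and
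$\Spec (C \otimes_R \ell)$ is an open neighborhood of $y$ in $U$.
\end{lemma}
\begin{proof}
By the local structure of \'etale maps, a neighborhood $U_0$ of $y$ is an open
neighborhood of the origin in a hypersurface $P(t,u) = 0$ of
$\AAA^{m+1}_\ell$, with $\partial P/\partial u \neq 0$ at the origin. Taking
the linear part of $P$ as the new $u$, we may assume that $P - u$ has only
terms of degree at least 2. Write $f_i = G_i/Q$ with $G_i, Q \in \ell[t,u]$ and
$Q(0) = 1$; then $G_i(0) \in \gotho$. By enlarging the denominator, we can
arrange that $\{P = 0, Q \neq 0\} \subseteq U_0$ and
\[
Q = Q_0 \cdot \frac{\partial P}{\partial u} \cdot \frac{P(0,u)}{u},
\qquad Q_0 \in \ell[t,u], \quad Q_0(0) = 1.
\]
Pass to the coordinates $t/c, u/c$, which we rename $t,u$, and divide $P$ by
$c$. This preserves the displayed formula. It multiplies the nonconstant
coefficients of $G_i$ and $Q_0$, and the coefficients of $P-u$, by positive
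powers of $c$. So for a suitable nonzero $c \in \gotho$, all coefficients lie
in a finitely generated $k$-subalgebra $R \subseteq \gotho$ containing $c$.

We may enlarge $R$ within $\gotho$ to make it smooth. Indeed, take a smooth
alteration of $\Spec R$ (Theorem~\ref{T:dejong}) and embed its function field
in $\ell$. By properness $\gotho$ is centered on it, and we take an affine
neighborhood of the center.

Put $C = R[t,u,1/Q]/(P)$. It is \'etale over $R[t]$ because
$\partial P/\partial u$ is invertible, and $C/(t) = R$ because $P(0,u)/u$ is
invertible. Being flat over $R$, it embeds into
$C \otimes_R \ell \subseteq \calO_{U,y}$.
\end{proof}

\subsection{Induction on height}

\begin{defn}
Let $k$ be algebraically closed, let $\calE$ be an $F$-isocrystal on a pair
$(\Xbar,Z)$, and let $\Omega$ be an algebraic closure of $k(\Xbar)$. A
\emph{chart} is an affine smooth pair $(Y,D)$ with
$k(\Xbar) \subseteq k(Y) \subseteq \Omega$, such that the first inclusion comes
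from a morphism of pairs $(Y,D) \to (\Xbar,Z)$ and $\calE$ is log-extendable on
$(Y,D)$. It is a chart \emph{for} a valuation $v$ on $\Omega$ if
$\calO(Y) \subseteq \gotho_v$.
\end{defn}

The extensions to $\Omega$ of a valuation on $k(\Xbar)$ are all conjugate. So
if $\calE$ admits local semistable reduction at a valuation, then each of its
extensions has a chart.

\begin{prop} \label{P:charts}
Assume Hypothesis~\ref{H:minimal}, and suppose that $k$ is algebraically closed
and $\dim \Xbar \leq n$. Then every valuation $v$ on $\Omega$ centered on
$\Xbar$ has a chart.
\end{prop}
\begin{proof}
We induct on the height of $v$, which is finite, treating all pairs and
isocrystals at once. If $v$ is trivial, any nonempty affine open subset of
$\Xbar \setminus Z$ is a chart.

Otherwise, let $w$ be the coarsening of $v$ of height 1, so that
$\gothm_w \subset \gotho_v \subseteq \gotho_w$. Lift to $\gotho_w$ a
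transcendence basis of $\gotho_w/\gothm_w$ over $k$, and let
$\ell \subset \Omega$ be the algebraic closure of the field that the lifts
generate over $k$. Then $w$ is trivial on $\ell$ and has residue field $\ell$.
Writing $\vbar$ for the restriction of $v$ to $\ell$, we have
\[
\gotho_w = \ell \oplus \gothm_w, \qquad
\gotho_v = \gotho_{\vbar} \oplus \gothm_w,
\]
and the height of $\vbar$ is one less than that of $v$.

\medskip
\emph{Step 1: the generic fibre.}
Let $\Xbar'$ be the closure of the image of $\Spec \Omega$ in
$\Xbar \times_k \ell$. Let $Z'$ be the union of its singular locus and the
preimage of $Z$. Then $(\Xbar',Z')$ is a pair over $\ell$ of some dimension
$m \leq n$, and $w$ restricts to a minimal valuation centered on it. By
Hypothesis~\ref{H:minimal}, $w$ has a chart $(U,D)$ over $\ell$. The center of
$w$ is a point $y \in U(\ell)$, and $f - f(y) \in \gothm_w$ for all
$f \in \calO_{U,y}$. Shrinking $U$, choose parameters $t_1, \dots, t_m$ at $y$
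with $D \subseteq V(t_1 \cdots t_m)$.

\medskip
\emph{Step 2: a model over $k$.}
Choose an affine open subset $\Spec A \subseteq \Xbar$ with
$A \subseteq \gotho_v$. It contains the center of $w$ on $\Xbar$, which is the
image of $y$. So $A \subseteq \calO_{U,y}$, and $f(y) \in \gotho_{\vbar}$ for
$f \in A$. Let $h_1, \dots, h_r$ generate the ideal of $Z$ in $A$. Some power
of $t_1 \cdots t_m$ lies in the ideal that they generate in $\calO_{U,y}$.
Multiplying by a suitable nonzero $g \in \gotho_{\vbar}$, we obtain
\begin{equation} \label{eq:boundary}
g \, (t_1 \cdots t_m)^e = \sum_i b_i h_i, \qquad
b_i \in \calO_{U,y}, \quad b_i(y) \in \gotho_{\vbar}.
\end{equation}
Apply Lemma~\ref{L:rescale}, with $\gotho = \gotho_{\vbar}$, to $g$, the $b_i$,
and generators of $A$. Replace $t_i$ by $t_i/c$ and $g$ by $g c^{me}$, which
preserves \eqref{eq:boundary}. Put $S = \Spec R$ and $Y = \Spec C$. Then
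$g \in R$ and
\[
A \subseteq C \subseteq R + \gothm_w \subseteq \gotho_v.
\]
Comparing transcendence degrees shows that $\ell$ is algebraic over $k(S)$. By
\eqref{eq:boundary}, we have a morphism of pairs
$(Y, V(g t_1 \cdots t_m)) \to (\Xbar,Z)$. Since $Y_\ell$ is open in $U$,
Proposition~\ref{P:slice} applies. If $v(g) = 0$, part (a) shows that $Y[1/g]$
is a chart for $v$. Assume then that $v(g) > 0$, and take $N$ from part (b).

\medskip
\emph{Step 3: the slice.}
The subscheme $t_1 = \cdots = t_m = g^N$ of $Y$ is \'etale over $S$, and its
map to $S$ is an isomorphism over $V(g)$. The ring $\gotho_{\vbar}$ is
henselian because $\ell$ is algebraically closed, and its closed point maps
into $V(g)$. Hence $\Spec \gotho_{\vbar} \to S$ lifts to a connected component
$\Sigma$ of this subscheme. The lift makes $\ell$ an algebraic closure of
$k(\Sigma)$, with $\vbar$ centered on $\Sigma$. Apply the induction hypothesis
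to the restriction of $\calE$ to $(\Sigma, V(g))$. We obtain a chart
$(S_1,D_1)$ for $\vbar$.

\medskip
\emph{Step 4: the chart for $v$.}
Map $S_1 \times \AAA^m$, with coordinates $t'_i$ on the second factor, to
$S \times \AAA^m$ by $t_i = g^N t'_i$, and put
\[
Y_1 = Y \times_{S \times \AAA^m} (S_1 \times \AAA^m).
\]
This is \'etale over $S_1 \times \AAA^m$, so the union of $V(t'_1 \cdots t'_m)$
and the preimage of $D_1$ is a strict normal crossings divisor. We take it as
the boundary; it contains the preimage of $V(g t_1 \cdots t_m)$. The rings $C$
and $\calO(S_1)$ lie in $\gotho_v$, and $t_i/g^N \in \gothm_w$ because
$g \in \ell^*$. We thus get a homomorphism $\calO(Y_1) \to \gotho_v$. Its image
contains $C$, and $Y_1$ is smooth of pure dimension $\dim Y$, so the image is
the coordinate ring of a connected component. Replace $Y_1$ by that component.

We check that $\calE$ is log-extendable on $Y_1$ using
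Theorem~\ref{T:criterion}(a). It is log-extendable on $Y_1[1/g]$, by pullback
from Proposition~\ref{P:slice}(a). So only the boundary components on which $g$
vanishes need attention. These lie over $S \times \{0\}$, so each has the form
$H \times \AAA^m$ with $H$ a component of $D_1$. Take a normal arc to it, using
the $t'_i$ together with \'etale coordinates from $S_1$. Its projection
$\gamma$ to $S_1$ is a normal arc to $H$. Its image in $Y$ is $z_c$, where $z$
is the image of $\gamma$ in $S$ and $c_i \in \kappa^*$ is the value of $t'_i$.

On the other hand, the image of $\gamma$ under $S_1 \to \Sigma \subset Y$ is
$z_{(1,\dots,1)}$. Since $S_1$ is a chart, $\calE$ is unipotent along this arc.
By Proposition~\ref{P:slice}(b), it is unipotent along $z_c$. Hence $Y_1$ is a
chart for $v$.
\end{proof}

\subsection{From charts to an alteration}

We can now prove \cite[Theorem~4.3.4]{part2}.

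\begin{theorem} \label{T:main}
Assume Hypothesis~\ref{H:minimal} for the integer $n$. Then over any field $k$
of characteristic $p$, every $F$-isocrystal $\calE$ on a pair $(\Xbar,Z)$ of
dimension at most $n$ admits semistable reduction. More precisely, there is a
finite separable extension $E$ of $k(\Xbar)$ such that $\calE$ is
log-extendable on every quasiresolution, over $k$ or over some $k^{1/q^j}$,
whose function field contains $E$.
\end{theorem}
\begin{proof}
Let $\Omega$ be an algebraic closure of $k(\Xbar)$, and let $k'$ be the
algebraic closure of $k$ in $\Omega$. Let $\Xbar'$ be the component of
$\Xbar \times_k k'$ with function field $k(\Xbar) k' \subseteq \Omega$.

The valuation rings of $\Omega$ containing a given subring form a closed subset
of the compact space $\{0,1\}^\Omega$. Taking a finite affine cover of
$\Xbar'$, we see that the valuations centered on $\Xbar'$ form a compact set.
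On this set, containing a given finitely generated $k'$-algebra is an open
condition. By Proposition~\ref{P:charts}, finitely many charts $(Y_i,D_i)$ over
$k'$ therefore suffice for all these valuations. Choose finitely many
generators of each $k'$-algebra $\calO(Y_i)$. For some $e$, their $q^e$-th
powers are all separable over $k(\Xbar)$; let $E$ be the extension that these
powers generate.

Let $f: X_1 \to \Xbar$ be a quasiresolution as in the statement, and embed its
function field in $\Omega$ over $E$. Let $X'_1$ be the corresponding component
of its base extension to $k'$. Let $H$ be a component of $f^{-1}(Z)$, and let
$H' \subset X'_1$ be a component of the preimage of $H$. Extend the valuation
defined by $H'$ to $\Omega$. It is centered on $\Xbar'$, so its ring contains
some $\calO(Y_i)$. By the choice of $E$, the $q^e$-th power map then sends
$\calO(Y_i)$ into the local ring of $X'_1$ at the generic point of $H'$.

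This defines a dominant morphism $U \to Y_i$ on a neighborhood $U$ of that
point. After shrinking $U$, it is a morphism of smooth pairs
$(U, H' \cap U) \to (Y_i,D_i)$. Its composite with $Y_i \to \Xbar'$ is the
natural map $U \to \Xbar'$ followed by the $q^e$-power Frobenius. Since $\calE$
is isomorphic to its Frobenius pullbacks, it is log-extendable on $U$, and so
is unipotent along the normal arcs to $H'$. Such an arc, formed with
coordinates from $X_1$, is also a normal arc to $H$. As $H$ was arbitrary,
Theorem~\ref{T:criterion}(a) shows that $\calE$ is log-extendable on $X_1$.

Finally, a quasiresolution of the required kind exists. Apply
Theorem~\ref{T:dejong} to the normalization of $\Xbar \times_k k^{\perf}$ in
$E k^{\perf}$ and the preimage of $Z$. The result is defined over some
$k^{1/q^j}$, which is $k$ itself if $k$ is perfect.
\end{proof}

\begin{remark} \label{R:imperfect}
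The extension $k^{1/q^j}$ is used only in the last paragraph, to produce a
quasiresolution. In \cite[Theorem~3.1.3]{part2}, quasiresolutions are asserted
to exist over every field; granting that, Theorem~\ref{T:main} gives the
conclusion over $k$ itself, as it is worded there. For imperfect $k$, however,
some extension of constants can be unavoidable even for the trivial isocrystal.
A regular projective curve which is generically smooth but not smooth has no
smooth alteration, since such an alteration would be faithfully flat. Compare
the later formulation in \cite[\S 2.4]{part4}.
\end{remark}

\begin{remark}
For a valuation $v$ of height $r$, the proof of Proposition~\ref{P:charts}
invokes Hypothesis~\ref{H:minimal} at most $r$ times. If $v$ is an Abhyankar
valuation, then so are $\vbar$ over $k$ and $w$ over $\ell$. Charts for
Abhyankar valuations therefore require the hypothesis only at monomial
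valuations, in agreement with the last remark of \cite{part2}.
\end{remark}

\end{document}
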